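# Exact and optimal halo-independent determination of the dark matter mass from two direct detection signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signals in two direct detection experiments with different targets constrain the dark matter mass without a model of the halo. Existing methods are calibrated asymptotically or on simulated halos. We construct a test whose confidence level is exact for every velocity distribution, every ratio of neutron and proton couplings and any number of events. At any sample size it is the most powerful distribution-free test against a chosen reference halo. We derive in closed form the best precision that any halo-independent method can reach at large exposure, and prove that the test reaches it for every smooth halo, without knowing that halo. For a 50 GeV particle and about 570/100 events in xenon/argon, a leading-order analytic estimate of the 90% CL interval is 30–80 GeV. The Cramér–von Mises test gives 21–190 GeV, so the gain is equivalent to about four times the exposure. A second test has guaranteed coverage for arbitrary energy resolution, isotopic composition and background, and is asymptotically optimal for given couplings.

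## I. Introduction

The mass of the dark matter (DM) particle will be among the first quantities to be measured after a direct detection (DD) discovery. One recoil spectrum does not fix it, because a change of mass can be compensated by rescaling the unknown DM velocities. Two targets break this degeneracy, since both probe the same integral of the velocity distribution [1, 2].

Several methods exploit this fact. They match moments of the velocity distribution [3], fit a flexible parametrisation [4], or optimise over sums of streams [5–7]. Recent work marginalises over a set of halo models by simulation-based inference [8]. Closest to our approach is that of Herrero-García, Müller and Schwetz [9], who reweight two event samples in velocity space and compare them with a Cramér–von Mises (CvM) test. The confidence levels of these mass determinations rest on asymptotic distributions or on simulations of particular halos. To our knowledge, none has been shown to hold for all halos, and the best possible precision has not been established.

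In this paper we address both questions. We pool the velocities of the two samples and ask which detector recorded each event. At the true mass, the probabilities of the possible answers do not depend on the halo. In the setting of Ref. [9] this gives an exact test, which no valid method can outperform asymptotically. For realistic detectors we construct a second test from weighted event counts.

We use several ideas from statistics. Conditioning to remove nuisance parameters is classical [10, 11], and it underlies a recent exact test for density ratios [12]. Least favourable submodels and estimated scores go back to Stein and Hájek [13]. Our second test relies on Gaffke's inequality [14], recently proved by Vlassis and Thomas [15]. What is new here is the two DM tests, the precision bound and the proofs of optimality.

Section II sets up the event rates. In Sec. III we give the exact test, derive the best precision and estimate it for xenon and argon. Section IV treats realistic detectors, Sec. V discusses couplings and light mediators, and Sec. VI concludes. All results are analytic.

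## II. Event rates in two detectors

For elastic spin-independent scattering on a nucleus of mass $m_D$, the rate in detector $D=1,2$ is

$$
\frac{dR_D}{dE_R}=A_{{\rm eff},D}^2F_D^2(E_R)\,\tilde\eta(v_{\rm m}),\qquad
v_{\rm m}^2=\frac{E_R}{m_D}\,\frac{(m_\chi+m_D)^2}{2m_\chi^2}. \tag{1}
$$

Here $F_D$ is the form factor and $A_{{\rm eff},D}$ contains the couplings $f_n,f_p$ to neutrons and protons. The function $\tilde\eta\propto\int_{v>v_{\rm m}}d^3v\,f(\vec v)/v$ includes the DM density and cross section. A stream contributes a step to $\tilde\eta$, and the normalisation is free. On a bounded velocity range, a *halo* is therefore any bounded, non-negative, non-increasing function.

Take $m_1>m_2$ and describe an event by $y=\ln(E_R/m_D)$. An event at $y$ in detector 1 probes the same velocity as an event at $y+s$ in detector 2, where

$$
s=2\ln\frac{m_\chi+m_1}{m_\chi+m_2},\qquad
m_\chi=\frac{m_1-e^{s/2}m_2}{e^{s/2}-1}. \tag{2}
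$$

Measuring the mass thus means measuring a shift. The two samples are independent Poisson processes with intensities

$$
\Lambda_1(y)=T\,w_1(y)\,g(y+s),\qquad
\Lambda_2(y)=T\,r\,w_2(y)\,g(y). \tag{3}
$$

The function $g(y)$ is $A_{{\rm eff},1}^2\tilde\eta$ at the velocity probed by detector 2, and $r=A_{{\rm eff},2}^2/A_{{\rm eff},1}^2>0$. The known factor $Tw_D$ is the product of exposure, efficiency and $E_RF_D^2$. It is bounded and vanishes outside a bounded analysis window. The number $T$ scales both exposures together.

Both $g$ and $r$ are unknown. We call a test of $s$ *valid* at level $\alpha$ if it rejects a true $s$ with probability at most $\alpha$ for all $g$ and $r$. We call it *distribution-free* if this probability always equals $\alpha$. Until Sec. IV we assume one nuclear mass per detector, perfect resolution and no background, as in the construction of the test of Ref. [9].

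## III. Testing the dark matter mass

To test a value $s$, assign $x=y+s$ to events in detector 1 and $x=y$ to events in detector 2. Let $x_1,\dots,x_n$ be the pooled events in the overlap, where $w_1(x-s)w_2(x)>0$. Give event $i$ the label $L_i=1$ if it came from detector 2 and $L_i=0$ otherwise, and put $n_2=\sum_iL_i$.

Given the positions in a superposition of independent Poisson processes, the labels are independent, with odds equal to the ratio of the intensities. If the true shift is $s+\Delta$, Eq. (3) gives

$$
\frac{P(L_i=1)}{P(L_i=0)}=r\,o_i\,e^{\ell_i},\qquad
o_i=\frac{w_2(x_i)}{w_1(x_i-s)},\qquad
\ell_i=\ln\frac{g(x_i)}{g(x_i+\Delta)}. \tag{4}
$$

For $\Delta=0$ the halo cancels. Conditioning also on $n_2$ removes $r$:

$$
P(L\,|\,x,n_2)=\frac{\prod_i o_i^{L_i}}{\sum_{L'}\prod_i o_i^{L_i'}}, \tag{5}
$$

where the sum runs over labellings with $\sum_iL_i'=n_2$.

Choose a score function $\phi$. It may depend on the pooled positions and on $n_2$, but not otherwise on the labels. The *label test* uses

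$$
S=\sum_i\phi(x_i)L_i,\qquad
p=P(S>S_{\rm obs})+U\,P(S=S_{\rm obs}). \tag{6}
$$

The probabilities are computed from Eq. (5), and $U$ is an independent uniform random number that breaks ties.

**Result 1.** *(a) At the true mass, $p$ is uniform on $[0,1]$ for every halo, coupling ratio and exposure. The masses with $\alpha<p<1-\alpha$ therefore form a confidence set with coverage exactly $1-2\alpha$.*

*(b) Let $g_*>0$ be a reference halo and take $\phi(x)=\ln[g_*(x)/g_*(x+\Delta)]$. Against the alternative $(s+\Delta,g_*)$, with any $r$, the test $p\le\alpha$ is the most powerful distribution-free test.*

Given the positions and $n_2$, Eq. (6) is the randomised probability integral transform of $S$. It is uniform conditionally, and hence unconditionally, which proves (a).

For (b), let $\mathcal X$ consist of the unlabelled positions of all events, including those outside the overlap, and the total count $n_2^{\rm tot}$ in detector 2. Outside the overlap the position determines the label, so conditioning on $\mathcal X$ again gives Eq. (5). Let $R$ be the rejection indicator of any distribution-free test.

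Fix $r_0$ and a smooth halo with $g_0>0$ and $g_0'<0$. For smooth $k$ and real $\gamma$, the pair $(g_0e^{tk},r_0e^{t\gamma})$ is allowed when $|t|$ is small. Its likelihood relative to $(g_0,r_0)$ is proportional to $e^{tG}$, where $G=\sum_{\rm all}k(x_i)+\gamma n_2^{\rm tot}$. Hence

$$
\mathbb E_0\big[(R-\alpha)e^{tG}\big]=0
$$

for small $t$. The left side is an entire function of $t$, so it also vanishes at $t=i$. The functions $e^{iG}$ are closed under products and conjugation, and they generate the $\sigma$-algebra of $\mathcal X$. It follows that $\mathbb E_0[R\,|\,\mathcal X]=\alpha$ almost surely.

Every distribution-free test thus has size $\alpha$ under Eq. (5). The exceptional values of $\mathcal X$ have probability zero under the alternative as well, because $g_0>0$. By Eq. (4), the conditional likelihood ratio is proportional to $e^S$. The Neyman–Pearson lemma, applied for each $\mathcal X$, proves (b).

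For $\tilde\eta\propto e^{-v_{\rm m}^2/v_*^2}$ the optimal score is proportional to $(e^\Delta-1)e^x$. The statistic is then simply *the total recoil energy of the detector-2 events in the overlap*. Its two tails are optimal for all $v_*$ and all alternative masses at once.

Evaluating $p$ requires no halo model. Define

$$
q_i=\frac{\hat r o_i}{1+\hat r o_i},\qquad\text{with $\hat r$ fixed by }\sum_iq_i=n_2. \tag{7}
$$

Drawing independent labels with probabilities $q_i$, and keeping the draws whose sum is $n_2$, samples Eq. (5). The rank of $S_{\rm obs}$ among any fixed number of such draws, with ties broken at random, is exactly uniform. If $n_2=0$ or $n_2=n$, there is only one labelling and $p=U$.

### A. The best possible precision

Let $s_0$ be the true shift. We call the configuration *smooth* if:

- each window is a closed interval on which $w_D$ is continuous and positive;
- the overlap at $s_0$ has positive length;
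- $g$ is continuously differentiable, with $g>0$ and $g'<0$, on an open interval of $x$ containing both windows.

Define

$$
\lambda_1=w_1(x-s_0)g(x),\quad \lambda_2=rw_2(x)g(x),\quad
h=\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2},\quad
\psi=-\frac{g'}{g}=-\frac{d\ln\tilde\eta}{d\ln v_{\rm m}^2}.
$$

The information on the shift is

$$
I=\int dx\,h\,(\psi-\bar\psi)^2,\qquad
\bar\psi=\frac{\int dx\,h\psi}{\int dx\,h}, \tag{8}
$$

with integrals over the overlap. We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Result 2.** *In a smooth configuration, test $s=s_0-\Delta$ with $\Delta=\delta/\sqrt T$, and let $T\to\infty$.*

*(a) The limiting rejection probability of any valid test is at most*

$$
\Phi\big(|\delta|\sqrt I-z_\alpha\big). \tag{9}
$$

*(b) With the score of Eq. (13) below, which is computed from the data, the label test attains Eq. (9) in every smooth configuration with $I>0$. It rejects for $p\le\alpha$ if $\delta>0$, and for $p\ge1-\alpha$ if $\delta<0$.*

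The best halo-independent resolution is therefore

$$
\sigma_s=\frac1{\sqrt{TI}},\qquad
\sigma_{m_\chi}=\frac{(m_\chi+m_1)(m_\chi+m_2)}{2(m_1-m_2)\sqrt{TI}}. \tag{10}
$$

Since $h\le\min(\lambda_1,\lambda_2)$, the weaker experiment limits the information at each velocity. Moreover, $I=0$ exactly when $\tilde\eta$ is a power law on the overlap. A change of mass is then absorbed by a change of $r$.

To prove (a), consider two intensities related by $\Lambda=\Lambda^*(1+\omega)$, with $\sup|\omega|\to0$ and $\int\Lambda^*\omega^2\to Z^2$. Their log-likelihood ratio is $\sum_i\ln[1+\omega(y_i)]-\int\Lambda^*\omega$. The $j$th cumulant of a Poisson sum $\sum_ia(y_i)$ is the integral of $a^j$ against the intensity. The log-likelihood ratio therefore becomes Gaussian, with variance $Z^2$ and mean $+Z^2/2$ under $\Lambda$ or $-Z^2/2$ under $\Lambda^*$. The Neyman–Pearson lemma gives

$$
P_{\Lambda^*}(\text{reject})\le\alpha\quad\Longrightarrow\quad
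\limsup P_\Lambda(\text{reject})\le\Phi(Z-z_\alpha). \tag{11}
$$

Let $\Lambda$ be the true intensity. Build $\Lambda^*$ from the tested shift $s$, the ratio $re^{\Delta\gamma}$ and the halo $ge^{\Delta k}$, where $k$ is smooth and compactly supported in the interval on which $g'<0$. This halo is monotone for large $T$, so a valid test satisfies the premise of Eq. (11).

Uniformly on the windows, $\Lambda^*/\Lambda-1$ equals $\Delta(\psi+k)+o(\Delta)$ in detector 1 and $\Delta(\gamma+k)+o(\Delta)$ in detector 2. Hence

$$
\begin{aligned}
\frac{Z^2}{\delta^2}&=\int dx\,\big[\lambda_1(\psi+k)^2+\lambda_2(\gamma+k)^2\big]\\
&=\int dx\,h(\psi-\gamma)^2+\int dx\,(\lambda_1+\lambda_2)(k-k_*)^2,
\end{aligned}\tag{12}
$$

where $k_*=-(\lambda_1\psi+\lambda_2\gamma)/(\lambda_1+\lambda_2)$. Smooth functions approximate $k_*$ in $L^2$, so the last integral can be made arbitrarily small. Choosing $\gamma=\bar\psi$ proves (a).

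This argument used all events and only monotone halos. The bound therefore also applies to methods that exploit monotonicity or events outside the overlap.

### B. Reaching the bound without knowing the halo

We prove Result 2(b) in three steps. Orders of magnitude of random quantities are meant in probability.

*Estimating the score.* Divide the overlap into $B$ cells of equal width $d$, with $B\to\infty$ and $B^4/T\to0$. On cell $j$ set

$$
\phi=\frac1d\ln\frac{\hat g_j}{\hat g_{j+1}},\qquad
\hat g_j=\frac1{Td}\sum_{x_i\in\,{\rm cell}\ j}\frac1{w_1(x_i-s)+\hat r w_2(x_i)}. \tag{13}
$$

The last cell takes the value of its neighbour, and we set $\phi=0$ if an expression is undefined. This score depends only on the positions and $n_2$, so the test remains exact.

By Eq. (4), $n_2-\sum_i ro_i/(1+ro_i)=O(\sqrt T)$. The derivative of the sum with respect to $\ln r$ is of order $T$, so $\hat r-r=O(T^{-1/2})$. Replacing $\hat r$ by $r$ thus changes all $\hat g_j$ by a relative amount $O(T^{-1/2})$.

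After this replacement, the mean of $\hat g_j$ is the cell average of $g$ up to $O(\Delta)$, and its variance is $O(B/T)$. Summing the squared errors over the cells shows that the largest error is $O(B/\sqrt T)$. Its effect on $\phi$ is $O(B^2/\sqrt T)\to0$. Since $g$ is continuously differentiable, $\phi\to\psi$ uniformly.

*Distribution of $S$ under Eq. (5).* We need a conditional central limit theorem of the type given in Ref. [16], which has a short proof here. Put $\phi_i=\phi(x_i)$ and

$$
u_i=q_i(1-q_i),\quad W=\sum_iu_i,\quad
\bar\phi=\frac1W\sum_iu_i\phi_i,\quad V=\sum_iu_i(\phi_i-\bar\phi)^2.
$$

For continuous $a$, the law of large numbers gives $T^{-1}\sum_iu_ia(x_i)\to\int ha$. Thus $W/T\to\int h$ and $V/T\to I$.

For independent labels with probabilities $q_i$, the variables

$$
X=\frac{\sum_i(\phi_i-\bar\phi)(L_i-q_i)}{\sqrt V},\qquad
Y=\frac{\sum_i(L_i-q_i)}{\sqrt W}
$$

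are uncorrelated sums of uniformly small terms. They converge jointly to independent standard normal variables. Equation (5) is the law of the labels given $Y=0$, and Fourier inversion gives

$$
\mathbb E[e^{itX}|Y=0]=
\frac{\int dt'\,\mathbb E\,e^{itX+it'Y}}{\int dt'\,\mathbb E\,e^{it'Y}},
\qquad |t'|\le\pi\sqrt W.
$$

The phase multiplying $L_i$ is $\vartheta_i=t(\phi_i-\bar\phi)/\sqrt V+t'/\sqrt W$. For fixed $t$ and large $T$ it satisfies $|\vartheta_i|\le4$, and then

$$
|\mathbb E\,e^{i\vartheta_iL_i}|\le e^{-u_i(1-\cos\vartheta_i)}\le e^{-u_i\vartheta_i^2/10}.
$$

Since $\sum_iu_i\vartheta_i^2=t^2+t'^2$, dominated convergence applies and the ratio tends to $e^{-t^2/2}$. Under Eq. (5), $S$ is therefore asymptotically normal with mean $\sum_i\phi_iq_i$ and variance $V$.

*True distribution of $S$.* The same argument applies to probabilities $q_i'$ with odds $\hat ro_ie^{\ell_i-\ell_0}$, where $\ell_0$ enforces $\sum_iq_i'=n_2$. We have $\ell_i=\Delta\psi(x_i)+o(\Delta)$, and $\ell_0$ lies between the smallest and largest $\ell_i$. Hence $q_i'-q_i=u_i(\ell_i-\ell_0)+O(\Delta^2)$. The variance is unchanged to leading order. In units of $\sqrt V$, the mean moves by

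$$
\frac{\sum_i(\phi_i-\bar\phi)(q_i'-q_i)}{\sqrt V}
=\frac{\Delta\sum_iu_i(\phi_i-\bar\phi)\psi(x_i)}{\sqrt V}+o(1)
\;\longrightarrow\;\delta\sqrt I. \tag{14}
$$

This proves Result 2(b).

For a fixed continuous, non-constant score, the same calculation multiplies $\sqrt I$ by the correlation coefficient of $\phi$ and $\psi$ under the weight $h$. For small samples one can therefore use a fixed score such as $e^x$. A poor choice reduces the power but leaves the coverage exact.

### C. Estimates for xenon and argon

We evaluate Eq. (10) for the two 50 GeV benchmarks of Ref. [9], using exponential spectra so that the integrals are elementary. We approximate the Standard Halo Model by $\tilde\eta\propto e^{-z}$ with $z=0.561\,v_{\rm m}^2/v_0^2$ [17], and take $v_0=220$ km/s. Then $\psi=z$.

For xenon/argon we use $m_D=122.3/37.2$ GeV, so that $z=1$ corresponds to $19.8/23.5$ keV. We take $F_D^2=e^{-E_R/E_{F,D}}$ with $E_{F,D}=20.9/133$ keV, corresponding to rms radii of $4.78/3.43$ fm. The spectra then fall as $e^{-a_Dz}$, with $a_D=1.95/1.18$. As a check, raising the thresholds by 2 keV multiplies these rates by $0.82/0.90$, while Table I of Ref. [9] gives $0.82/0.91$.

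Let $z_0$ be the lower edge of the overlap, $t=z-z_0$, and $N_D$ the expected counts in the overlap. We neglect the upper analysis limits. With $h$ expressed as a density in $t$,

$$
\frac1{Th}=\sum_D\frac{e^{a_Dt}}{a_DN_D}.
$$

For any $\zeta(t)$ with $\int\zeta=0$, the Cauchy–Schwarz inequality gives $(\int\zeta\psi)^2\le I\int\zeta^2/h$. Choosing $\zeta=(t+\tau)e^{-\kappa t}$ with $\tau=-1/\kappa$, we obtain

$$
\sigma_s^2\le\frac1{J(\kappa)^2}\sum_D\frac{J(2\kappa-a_D)}{a_DN_D},\qquad
J(a)=\frac{1+(1+a\tau)^2}{a^3}. \tag{15}
$$

If $r$ is known (Sec. V), the condition $\int\zeta=0$ is not needed, and Eq. (15) holds with $\tau=z_0$. Table I uses $\kappa=1.6$ and converts $s_0\pm1.645\,\sigma_s$, with $s_0=1.362$, into masses. These are the points at which exclusion at 90% CL has probability one half.

| Xe/Ar events | Thresholds [keV] | $N_1/N_2$ | $z_0$ | CvM test [9] | Label test, $r$ free | Label test, $r$ known |
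|---|---|---|---|---|---|---|
| 569/99 | 3/8 | 394/99 | 0.34 | 21–190 | 29–82 (0.174) | 38–65 (0.094) |
| 1170/450 | 5/10 | 835/450 | 0.43 | 30–90 | 37–66 (0.098) | 43–58 (0.049) |

*Table I. Median 90% CL mass ranges in GeV for $m_\chi=50$ GeV. The CvM ranges are simulation results quoted from Ref. [9]. The other ranges are leading-order analytic estimates, with $\sigma_s$ from Eq. (15) in parentheses.*

With $r$ free, as in Ref. [9], the width in $s$ falls from 1.17 to 0.57 in the first benchmark and from 0.61 to 0.32 in the second. Both reductions correspond to a factor of about four in exposure. These numbers depend on the exponential approximation and omit corrections of relative order $\sigma_s$. The coverage involves neither approximation.

## IV. Energy resolution, isotopes and background

In a realistic detector the halo no longer cancels event by event, but the rate is still linear in the velocity distribution [5–7]. Let $y$ now denote all observables of an event, including the detector in which it occurred. For a tested mass and given couplings, the possible intensities are

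$$
\Lambda(y)=b(y)+\int d\nu(\vec v)\,H(y|\vec v). \tag{16}
$$

Here $b$ is the known background and $H\ge0$ is the response to a stream of velocity $\vec v$. The halo $\nu$ is any positive measure giving a finite expected count. This form covers any resolution, any mixture of nuclei, any number of experiments, and inelastic or velocity-dependent scattering.

Choose a bounded weight $\omega(y)$ before looking at the data. We call it *admissible* if

$$
\int dy\,\omega(y)H(y|\vec v)\le0\quad\text{for all }\vec v. \tag{17}
$$

Let $\beta=\int\omega b$, and take $c>0$ with $\omega\ge-c$. The *weight test* uses

$$
p_\omega=P_\xi\Big[\sum_i\omega(y_i)\,\xi_i\le\beta+c\,\xi_0\Big]. \tag{18}
$$

The data are held fixed, and $\xi_0,\xi_1,\dots$ are independent exponential variables of mean one.

**Result 3.** *For every admissible weight, halo and exposure, $P(p_\omega\le\alpha)\le\alpha$ under Eq. (16).*

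We use Theorem 1 of Ref. [15], which states the following. If $X_1,\dots,X_n$ are independent and non-negative with $\mathbb EX_i\le1$, then $P_\xi[\sum_i(X_i-1)\xi_i\le\xi_0]$ is at most $\alpha$ with probability at most $\alpha$.

Equations (16) and (17) imply $\int\omega\Lambda\le\beta$. Suppose first that $\beta=0$. Given the number of events, the variables $X_i=1+\omega(y_i)/c$ are independent and non-negative, with mean at most one. The theorem then gives the claim. With no events, $p_\omega=1$.

For $\beta\ne0$, add an independent Poisson number of fictitious events, with mean $M\ge|\beta|/c$, each of weight $-\beta/M$. The enlarged sample has non-positive mean total weight, so its $p$-value $p_M$, computed with zero offset, is valid. The fictitious events contribute to the sum in Eq. (18) a term with mean $-\beta$ and variance $2\beta^2/M$. Because the density of $c\xi_0$ is at most $1/c$,

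$$
\mathbb E|p_M-p_\omega|\le\frac{|\beta|}{c}\sqrt{\frac2M}.
$$

Letting $M\to\infty$ gives $P(p_\omega\le\alpha)\le\alpha+\varepsilon$ for every $\varepsilon>0$, which proves Result 3.

If the background is only known to lie within bounds, one uses the largest allowed $\beta$. Unknown couplings are handled by maximising the $p$-value over them, with an admissible weight for each. Both steps preserve validity.

### A. Optimal weights

Let $\Lambda>0$ be the spectrum predicted by another mass and some halo. Let $\Lambda^*$ be its best fit of the form (16), which minimises

$$
K=\int dy\,\Big[\Lambda\ln\frac{\Lambda}{\Lambda^*}-\Lambda+\Lambda^*\Big]. \tag{19}
$$

We allow $L^1$ limits of such spectra, since validity extends to them. We assume that the minimum is attained, that $K>0$, and that the relative residual

$$
\omega_*=\Lambda/\Lambda^*-1 \tag{20}
$$

is bounded.

Adding a stream to $\Lambda^*$ cannot lower $K$. The derivative of $K$ in that direction is $-\int\omega_*H$, so $\omega_*$ is admissible. Rescaling the fitted signal cannot lower $K$ either. This gives $\int\omega_*(\Lambda^*-b)=0$, and hence

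$$
\beta=\int\omega_*\Lambda^*=\int(\Lambda-\Lambda^*). \tag{21}
$$

This construction is a Poisson version of the reverse information projection [18]. For independent samples, the efficiency of Gaffke's test and its relation to product tests are studied in Ref. [19], and Ref. [20] applies the test to likelihood ratios.

**Result 4.** *Let the data follow $\Lambda$.*

*(a) Along any sequence with $\sup|\omega_*|\to0$ and $2K\to Z^2>0$, the test with weight $\omega_*$ and $c=\sup|\omega_*|$ has limiting power $\Phi(Z-z_\alpha)$. No valid test has more.*

*(b) Let $y$ range over a compact set, and let all rates scale with $T\to\infty$. There is a single valid $p$-value, independent of $\Lambda$, such that $-\ln p/K\to1$ in probability whenever $\omega_*$ is continuous. No valid $p$-value has a larger limit.*

For a fixed binning with growing expected counts in each bin, the first condition in (a) follows from the second. The quantity $2K$ is the $\Delta\chi^2$ of a halo-independent fit to data without fluctuations, as used for forecasts in Ref. [5]. Part (a) shows that this forecast can be reached with guaranteed coverage and cannot be exceeded.

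To prove (a), note that $2K=[1+o(1)]\int\Lambda^*\omega_*^2$. By Eq. (21), the sum $Q=\sum_i\omega_*(y_i)-\beta$ has mean $\int\Lambda^*\omega_*^2$ and variance $\int\Lambda\omega_*^2$. Both tend to $Z^2$, and the higher cumulants tend to zero. Also $\sum_i\omega_*(y_i)^2\to Z^2$ in probability, since its variance $\int\Lambda\omega_*^4$ tends to zero. The central limit theorem for the $\xi_i$ now gives $p_{\omega_*}=\Phi(-Q/Z)+o(1)$, and hence the stated power. Equation (11) gives the upper bound.

For (b), choose a sequence $\omega_1,\omega_2,\dots$ that is uniformly dense among the continuous admissible weights with $\omega>-1$. Such a sequence exists because the continuous functions on a compact set form a separable space. With $c=1$, define

$$
p=\inf_j\,j(j+1)\,p_{\omega_j}.
$$

This is valid by the union bound, since $\sum_j1/[j(j+1)]=1$. For any real $a$ we have $P(\xi_0\ge a)\le e^{-a}$. Averaging over the remaining $\xi_i$ in Eq. (18) therefore gives

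$$
-\ln p_{\omega_j}\ge\sum_i\ln[1+\omega_j(y_i)]-\int\omega_jb. \tag{22}
$$

Divided by $T$, the right side converges to its mean. That mean is continuous in the weight, and by Eq. (21) it equals $K/T$ at $\omega_*$. Taking $\omega_j$ close to $\omega_*$ shows that $-\ln p\ge(1-\varepsilon)K$ with probability tending to one.

Conversely, let $\mathcal R$ be the log-likelihood ratio of $\Lambda$ to $\Lambda^*$. The law of large numbers gives $\mathcal R/K\to1$. For any valid $p'$, a change of measure on the event $\mathcal R\le(1+\varepsilon)K$ yields

$$
P_\Lambda\big[p'\le e^{-(1+2\varepsilon)K}\big]\le
e^{-\varepsilon K}+P_\Lambda\big[\mathcal R>(1+\varepsilon)K\big]\to0.
$$

This completes the proof.

## V. Coupling ratio and light mediators

We return to Eq. (3). If the particle model fixes $r$, one need not condition on $n_2$. The labels are then independent with known odds $ro_i$, and the score may depend on the pooled positions only. The proofs of Results 1 and 2 apply with $\gamma=\ell_0=\bar\phi=0$, $\hat r=r$ and the ordinary central limit theorem. The information increases to

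$$
I_r=\int dx\,h\psi^2=I+\bar\psi^2\int dx\,h. \tag{23}
$$

The second term comes from the relative event rate, and it is positive even for a power-law halo. Equation (23) underlies the last column of Table I.

The coupling analysis of Ref. [9] assumes a known mass. That assumption can be dropped. For a tested pair $(s,r)$, let $p'$ be the randomised tail probability of $n_2$, given the positions, for independent labels with odds $ro_i$. At the true parameters $p'$ is uniform. The value $p$ of Eq. (6) is uniform given the positions and $n_2$, so $p$ and $p'$ are independent. Therefore

$$
\chi^2=[\Phi^{-1}(p)]^2+[\Phi^{-1}(p')]^2 \tag{24}
$$

has exactly a $\chi^2$ distribution with two degrees of freedom, at any exposure. The condition $\chi^2\le2\ln10$ defines an exact joint 90% CL region for $m_\chi$ and $f_n/f_p$.

A mediator of mass $m_\phi$ multiplies $w_D$ by $(2m_DE_R+m_\phi^2)^{-2}$. This factor is known at each tested point, so Result 1 also gives exact confidence regions in the $(m_\chi,m_\phi)$ plane.

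## VI. Conclusions and outlook

Two DD signals allow a measurement of the DM mass whose confidence level does not depend on the halo. The label test is exact at any sample size and requires no knowledge of the couplings. For smooth halos it attains the precision of Eq. (10), which no valid method can improve asymptotically. Guaranteed coverage therefore costs no sensitivity at large exposure. For the benchmarks of Ref. [9] we estimate a gain of about four in exposure over the CvM test. The weight test extends guaranteed coverage to general detector responses and backgrounds.

Both tests require the form factors and detector responses to be specified. The precision bound assumes a smooth halo. A cold stream produces an edge that may allow a better measurement, although the coverage statements still apply. For general detectors we have proved optimality only for given couplings, and Result 4(a) requires weights designed for the true spectrum. Removing these two restrictions, and determining the finite-sample power with full detector simulations, are natural next steps.
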